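\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\cn}{\mathcal N}
\newcommand{\cz}{\mathcal Z}
\newcommand{\rf}{\mathscr F}
\newcommand{\rc}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathbf D}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Charged and neutral particles in a magnetic field]
{Asymptotic completeness for systems of charged\\ and neutral particles
in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

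\begin{abstract}
We prove asymptotic completeness for $N$-body Schr\"odinger operators in
a constant magnetic field in $\R^3$, with any number of charged and any
number of neutral particles, provided that no set of charged particles
has total charge zero. The pair potentials decay like $|x|^{-2}$. No
symmetry and no hypothesis on the bound states is needed. The new
difficulty is that a neutral particle might bounce forever between
charged clusters held in place by the field. We exclude this by means of
the grading of the field $C^*$-algebra, a parabolic scaling limit, and
the uncertainty principle along the field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a constant magnetic field a charged cluster of particles can escape
only along the field lines, while a neutral one may cross them
\cite{AHS}. So the $N$-body scattering problem, solved without a field
by Sigal and Soffer, Graf and Derezi\'nski \cite{SS,Gr,De}, now depends
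on the distribution of the charges. G\'erard and \L aba proved asymptotic
completeness when no proper subsystem is neutral \cite{GL1,GL2}, and for
three charged particles under assumptions on the eigenvalues of the
neutral pairs \cite{GL3}; see also \cite{GL4}. Adachi admitted neutral
particles, in systems with exactly one charged particle \cite{Ad1,Ad2}.
The general case of neutral subsystems is recorded as open in
\cite[\S4.3]{Er}. We know of no completeness theorem for general $N$ in
which several charged particles and a neutral one are present.

Magnetic $N$-body Hamiltonians are affiliated to the field $C^*$-algebra
of the phase space. Georgescu and Iftimovici \cite{GI} describe the
grading of this algebra and deduce from it the essential spectrum of
such operators. Here the grading is the starting point of a scattering
theory. The framework and the results are in \S\ref{ss:not} and
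\S\ref{ss:res}, and the method is outlined in \S\ref{ss:meth}.

\subsection{}\label{ss:not}
Particle $j\in\{1,\dots,N\}$ has mass $m_j>0$, charge $q_j\in\R$ and
position $x_j=(y_j,z_j)\in\R^2\times\R$. The field is parallel to the
$z$ axis and its strength is absorbed in the charges. With $J$ the
rotation by a right angle, put
$\pi_j=-\ii\nabla_{y_j}-\frac12q_jJy_j$. For brevity the particles with
$q_j\ne0$ are called \emph{protons} and the others \emph{neutrons}. They
form sets $\cp\neq\emptyset$ and $\cn$. The letters
$\alpha,\beta,\gamma$ denote protons and $n,k$ neutrons. We assume:
\begin{itemize}
\item[(Q)] every nonempty subset of $\cp$ has nonzero total charge;
\item[(V)] the $V_{ij}$ are real $C^1$ functions on $\R^3$ with
$|V_{ij}(x)|+\jap x|\nabla V_{ij}(x)|\le C\jap x^{-2}$.
\end{itemize}
For example, (Q) holds if no two charges have opposite signs.

Let $\cz=\{z\in\R^N\mid\sum m_jz_j=0\}$ and $X=\cz\times\R^{2\cn}$. A
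point $\xi\in X$ consists of all the longitudinal positions and the
transverse positions of the neutrons. We equip $X$ with the mass metric
and denote by $p$ its momentum operator. On $\ch=L^2(X\times\R^{2\cp})$
let
\[
H=H_0+\sum_{i<j}V_{ij}(x_i-x_j),\qquad
H_0=\frac12p^2+\sum_{\alpha}\frac{\pi_\alpha^2}{2m_\alpha}.
\]
We write $\ch^s=D(H_0^{s/2})$ with norm $\|\cdot\|_s$,
$\dot x_j=\ii[H,x_j]$, $\re B=(B+B^*)/2$, and $u_t=\e^{-\ii tH}u$.

Let $a$ be a partition of the particles into clusters, and write $i\sim j$
if $i,j$ lie in the same cluster. By (Q) a cluster is neutral only if it
consists of neutrons. Let $X_a\subset X$ be the subspace on which $i\sim j$
implies $x_i=x_j$, with the convention that protons have $y=0$. Its
coordinates are the longitudinal centres of mass of all the clusters and
the transverse centres of mass of the neutral ones. Split
$\xi=\xi_a+\xi^a$ orthogonally with $\xi_a\in X_a$. Keeping only the
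$V_{ij}$ with $i\sim j$ gives
\[
H_a=\tfrac12p_a^2+H^a\quad\text{on}\quad\ch=L^2(X_a)\otimes\ch^a ,
\]
where $H^a$ is the sum of the internal Hamiltonians of the clusters.

\subsection{}\label{ss:res}
Our main result is the following.

\begin{theorem}\label{th:ac}
Assume {\rm(Q)} and {\rm(V)}. For each partition $a$ the strong limits
\[
\Omega_a^\pm=\lim_{t\to\pm\infty}\e^{\ii tH}\e^{-\ii tH_a}
\quad\text{exist on}\quad L^2(X_a)\otimes\ch_{\rm pp}(H^a),
\]
and $\ch=\bigoplus_a\operatorname{Ran}\Omega_a^+
=\bigoplus_a\operatorname{Ran}\Omega_a^-$, with orthogonal sums. In
particular $H$ has no singular continuous spectrum.
\end{theorem}

We treat $t\to+\infty$; the other sign is the same. In
Section~\ref{s:vel} we reduce the theorem to the next statement, which
occupies Sections \ref{s:scal}--\ref{s:end}.

\begin{theorem}\label{th:zero}
Assume {\rm(Q)} and {\rm(V)}. If $\psi\in\ch$ satisfies
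\begin{equation}\label{eq:zero}
\lim_{t\to\infty}\|\one(|\xi|\ge\ve t)\psi_t\|=0\quad\text{for all }\ve>0,
\end{equation}
then $\psi\in\ch_{\rm pp}(H)$.
\end{theorem}

Condition (Q) says that every neutral subsystem is made of neutral
particles. We do not treat neutral subsystems made of charged particles,
whose transverse motion has an unknown dispersion law. Nor do we treat
decay slower than (V), so Coulomb forces are excluded.

\subsection{}\label{ss:meth}
The known proofs of completeness rest on a convex function whose gradient
is tangent to the collision planes. With two charged clusters at
transverse distance $R$, such a function has zero derivative along the
segment joining them. It cannot detect a neutron bouncing on that segment,
and $R$ is a dynamical variable with no a priori bound.

We study the time averages of a state satisfying \eqref{eq:zero} in the
variables $Y=y/R$, $Z=z/\sqrt R$, $t/R$, for all large $R$ at once. In the
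limit we get measures on the paths of a classical billiard in which the
protons are transversally at rest. A neutron can be deflected by a proton
only if their $Z$ coordinates agree when their $Y$ coordinates do. A group
of neutrons leaving a proton has a finite longitudinal momentum in these
units, so by the uncertainty principle this coincidence has probability
zero. Position and momentum cannot be recorded on the same paths, so we
use two path measures and compare them. In the absence of deflections,
convexity shows that nothing moves.

Section~\ref{s:vel} follows Graf and Derezi\'nski, and the slow transverse
motion of charged clusters was found by G\'erard and \L aba.
Lemma~\ref{lm:dec} is an algebraic form of the
Ruelle--Amrein--Georgescu--Enss theorem. Proofs by contradiction with
limiting measures are familiar from \cite{Bu}, and were used in \cite{Du}
to exclude trapping of one particle between fixed singularities. Broken
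many-body trajectories occur in \cite{Va}. Our paths come from the
superposition principle of \cite{AT}.

\section{The Hamiltonian algebra and its stationary states}

\subsection{}
To a space $E$ of real linear combinations of positions and momenta,
\cite{GI} attaches a $C^*$-algebra $\rf(E)$. We use the following facts
from \cite[\S1.3, \S2.2, \S4.1]{GI}. One has
$\rf(E)\rf(F)\subset\rf(E+F)$, and finite sums of these algebras are
direct and closed. Erasing the components not contained in a given $E$ is
a morphism. The algebra $\rf(E)$ is the tensor product of the compact
operators with the $C_0$ functions of $E\cap E^\sigma$, where $E^\sigma$
is the symplectic orthogonal. The sum of the squares of a basis of $E$ is
affiliated to $\rf(E)$.

Let $E_a$ be spanned by the components of $p$, of the $\pi_\alpha$, and of
the $x_i-x_j$ with $i\sim j$. Then $E_a+E_b=E_{a\vee b}$, where $a\vee b$
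is the finest common coarsening, so $\rc=\sum_a\rf(E_a)$ is a
$C^*$-algebra. Let $\Pi_a$ be the morphism which erases the components not
contained in $E_a$. The Neumann series shows that $H$ is affiliated to
$\rc$ and that $\Pi_af(H)=f(H_a)$. Likewise $f(H)Bf(H)\in\rc$ if
$f\in C_c(\R)$ and $B$ is a polynomial of degree at most two in
$p,\pi_\alpha$, or a $C_0$ function of some $x_i-x_j$.

The space $E_a^\sigma$ is spanned by $p_a$ and by the pseudomomenta
$K_C=\sum_{j\in C}(\pi_j+q_jJy_j)$ of the clusters containing a proton. By
(Q) the two components of each such $K_C$ are a canonical pair. Factoring
these pairs out of $\ch^a$ leaves a Hilbert space $\mathfrak h_a$, on which
$H^a$ acts as an operator $h_a$, and
\[
\rf(E_a)\cong C_0(X_a;K(\mathfrak h_a)),\qquad H_a(v)=\tfrac12v^2+h_a
\quad(v\in X_a).
\]
The point $v$ lists the velocities of the clusters. We denote by
$v_j=(u_j,v_j^z)$ the velocity of the cluster of $j$. Thus $u_j=0$ if this
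cluster is charged.

\subsection{}
A positive functional $\omega$ on $\rc$ is called \emph{stationary} if
$\omega(g(H)B)=\omega(Bg(H))$ for $g\in C_0(\R)$ and $B\in\rc$, and if
$\omega(B)=\omega(f(H)Bf(H))$ for some $f\in C_c(\R)$. The last formula
extends $\omega$ to the operators $B$ mentioned above.

\begin{lemma}\label{lm:dec}
For a stationary $\omega$ there are finite measures $\nu_a$ on $X_a$, with
bounded support and depending additively on $\omega$, and density matrices
$\rho_a(v)$ commuting with $h_a$, such that
\[
\omega(B)=\sum_a\int\operatorname{Tr}\big(\rho_a(v)(\Pi_aB)(v)\big)\,d\nu_a(v).
\]
In the state $\rho_a(v)$ the mean of $\dot x_j$ is $v_j$. The mean of
$\ii[H_a,A]$ is zero if $A$ generates a linear change of the internal
coordinates of a neutral cluster, or the dilations of all the internal
longitudinal coordinates.
\end{lemma}

\begin{proof}
Let $e_{\ge a}$ be the central support, in the bidual of $\rc$, of the
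ideal $\sum\rf(E_b)$, summed over $b$ equal to or coarser than $a$. Since
$e_{\ge a}e_{\ge b}=e_{\ge a\vee b}$, the projections
$e_a=e_{\ge a}-\bigvee_{b>a}e_{\ge b}$ are orthogonal with sum $1$.
Multiplication by $e_a$ kills $\rf(E_b)$ unless $E_b\subset E_a$, and
$\rf(E_a)$ acts nondegenerately on $e_a$. So $\omega(e_a\,\cdot)$ is the
composition of $\Pi_a$ with the canonical extension of a positive
functional on $C_0(X_a;K(\mathfrak h_a))$. This gives the formula. The
commutation property passes to the bidual, so $\rho_a(v)$ commutes with
$h_a$ for almost every $v$. The supports are bounded because the energy is.

A density matrix commuting with $h_a$ is a mixture of eigenvectors. The
remaining assertions are therefore the virial theorem, applied to $A$ and
to $x_j-x_C$, where $C$ is the cluster of $j$. Here $x_C$ is the centre of
mass, except that for a charged cluster its transverse part is the guiding
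centre $-JK_C/\sum_Cq_j$, which commutes with $H_a$. Each of these
operators generates a group which preserves $D(h_a)$ and under which
$h_a$ is differentiable, as required.
\end{proof}

We write $\nu$ for the sum of the $\nu_a$ on the disjoint union $\Gamma$
of the $X_a$.

\section{Asymptotic velocity and wave operators}\label{s:vel}

Everything in this section applies to each $H_a$ as well as to $H$.

\subsection{}
Let $\one_R$ be the characteristic function of the set where
$R\le|y_\alpha|\le2R$ for at least one proton. Define $\one_R'$ in the same
way with the bounds $R/2$ and $4R$.

\begin{lemma}\label{lm:frozen}
For $R\ge1$ and $t\ge0$ we have
$\|\one_Ru_t\|\le C\|\one'_Ru\|+C(tR^{-2}+R^{-1})\|u\|_2$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\R^2)$ put $f_R=f(\cdot/R)$,
$\rho(f)=\sum_jq_jf(y_j)$, and
$\Theta=\rho(f_R)-\sum_j\nabla f_R(y_j)\cdot J\pi_j$. We have
$J\dot\pi_j=q_j\dot y_j+JF_j$, where $F_j$ is the transverse force, so the
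terms $q_j\nabla f_R\cdot\dot y_j$ cancel in $\ii[H,\Theta]$. What remains
are terms of order at most two in the $\pi_j$ with coefficients
$O(R^{-2})$, and the terms
\[
\pm\big(\nabla f_R(y_i)-\nabla f_R(y_j)\big)\cdot J\nabla_yV_{ij}=O(R^{-2}).
\]
Hence $\|\rho(f_R)u_t\|\le\|\rho(f_R)u\|+C(tR^{-2}+R^{-1})\|u\|_2$.

Consider the configurations in $(\R^2\cup\{\infty\})^\cp$ with a proton in
$1\le|y|\le2$. They form a compact set. By (Q), at each of them
$\rho(f)\ne0$ for some $f$ supported in $\frac12<|y|<4$. So finitely many
such $f$ give $\one_1\le\sum_f\rho(f)^2$, and the lemma follows by scaling.
\end{proof}

Summing over dyadic $R$, and then taking $R=\ve t$, we obtain
\begin{gather}
\sup_{0\le t\le T}\|\one(\max_\alpha|y_\alpha|\ge T^{3/5})u_t\|\to0
\quad(T\to\infty),\label{eq:conf}\\
\int_1^\infty\|\one_{\ve t}u_t\|^2\,\frac{dt}t\le C_\ve\|u\|_2^2.\label{eq:ann}
\end{gather}

\subsection{}
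Let $X_{ij}$ be the space $X_a$ of the partition which joins only $i$ and
$j$. Let $\mathcal O_a$ be the complement in $X$ of the $X_{ij}$ with
$i\not\sim j$. Adapted functions are defined in \S\ref{ss:graf}.

\begin{proposition}\label{pr:vel}
There is an $X$-valued observable $P^+$ such that $\phi(P^+)$ is the strong
limit of $\e^{\ii tH}\phi(\xi/t)\e^{-\ii tH}$ for $\phi\in C_0(X)$. Let
$P_a^+$ be the same object for $H_a$. Then $\lim\e^{\ii tH}\e^{-\ii tH_a}$
exists on the range of $\one_{\mathcal O_a}(P_a^+)$, maps it unitarily onto
the range of $\one_{\mathcal O_a}(P^+)$, and intertwines $P_a^+$ and $P^+$.
\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty(X)$ be adapted, and rescale the convex function $r$
of \S\ref{ss:graf} so that $\pm\phi''\le Cr''$. Put
$\D=\partial_t+\ii[H,\cdot]$ and, for $g=\phi$ or $g=r$,
\[
\Phi_g=\D\big(tg(\xi/t)\big),\qquad
B_g=t^{-1}(p-\xi/t)\cdot g''(\xi/t)(p-\xi/t).
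\]
Let $\chi_t=\prod_\alpha\chi(|y_\alpha|/\ve t)$, where $\chi$ is smooth with
values in $[0,1]$, equal to $1$ below $1$ and to $0$ above $2$. On the
support of $\chi_t$, the inequality $|x_i-x_j|\le\ve t$ forces $\xi/t$ to be
within $C\ve$ of $X_{ij}$. For small $\ve$ this gives
$\nabla g\cdot\nabla V_{ij}=0$. Therefore
\[
\D(\chi_t\Phi_g)=\chi_tB_g+(\D\chi_t)\Phi_g+O(t^{-3}).
\]
The middle term is $1/t$ times a second order operator supported where
$\one_{\ve t}=1$. Between vectors of bounded energy its derivatives can be
commuted onto energy cutoffs, at the cost of $O(t^{-2})$. By \eqref{eq:ann}
it is then a product of two factors which are square integrable along the
evolution, plus an integrable error.

Since $B_r\ge0$ and $\Phi_r$ is bounded on such vectors, we get
$\int\jap{u_t,\chi_tB_ru_t}\,dt\le C\|u\|^2$ for $u$ in a bounded spectral
subspace. As $\pm B_\phi\le CB_r$, the Cauchy--Schwarz inequality shows that
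$f(H)\e^{\ii tH}\chi_t\Phi_\phi u_t$ converges for $f\in C_c^\infty(\R)$.
The cutoff $f$ can be removed because $\Phi_\phi u_t$ is bounded in $\ch^1$.
By \eqref{eq:conf}, $\e^{\ii tH}\phi(\xi/t)u_t$ differs by $o(1)$ from the
Ces\`aro mean of this family. So it converges to the same limit, and
$(\chi_t\Phi_\phi-\phi(\xi/t))u_t\to0$. The limits define a representation
of $C_0(X)$. It is nondegenerate, since $\|\xi u_t\|=O(t)$ for a dense set
of $u$. This gives $P^+$.

If $\phi$ is supported in $\mathcal O_a$ and $\ve$ is small, then
$H-H_a=O(t^{-2})$ on the support of $\chi_t\phi(\xi/t)$. The same argument
then shows that $\e^{\ii tH}\phi(\xi/t)\e^{-\ii tH_a}$ and its adjoint
converge strongly. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ac}, assuming Theorem \ref{th:zero}]
The observable $P_a^+$ consists of $p_a$ and of the asymptotic velocities
of the internal Hamiltonians of the clusters. The kernel of each of the
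latter is the pure point subspace. For charged clusters this is
Theorem~\ref{th:zero}, and for clusters of neutrons it is part of the usual
theory \cite[Ch.~6]{DG}. Since $X_a\setminus\mathcal O_a$ is a null subset
of $X_a$, the range of $\one_{X_a\cap\mathcal O_a}(P_a^+)$ is
$L^2(X_a)\otimes\ch_{\rm pp}(H^a)$. By Proposition~\ref{pr:vel}, $\Omega_a^+$
maps it onto the range of $\one_{X_a\cap\mathcal O_a}(P^+)$. The sets
$X_a\cap\mathcal O_a$ form a partition of $X$.
\end{proof}

\section{Scaling limits}\label{s:scal}

The vectors satisfying \eqref{eq:zero} form a closed subspace which reduces
$H$. From now on $\psi$ is such a vector, of bounded energy and orthogonal
to the eigenvectors of $H$. We must show that $\psi=0$. Limits of bounded
families are taken along fixed free ultrafilters, and the parameters $R,r$
run over the powers of $2$.

\subsection{}
Put $\jap B_T=T^{-1}\int_0^T\jap{\psi_t,B\psi_t}\,dt$. Then
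\begin{equation}\label{eq:stat}
|\jap{\ii[H,B]}_T|\le CT^{-1}\|B\|_{\ch^1\to\ch},
\end{equation}
and $\omega=\lim_T\jap\cdot_T$ is stationary. Let $\nu$ be its measure. By
\eqref{eq:zero} and \eqref{eq:conf},
\begin{equation}\label{eq:sub}
\jap{\one(|x|\ge\ve T)}_T\to0\quad\text{for all }\ve>0.
\end{equation}

\begin{lemma}\label{lm:vz}
The longitudinal velocities $v_j^z$ vanish $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
Let $A=\re(z\cdot p)$ and $A_T=\re(\chi(z/\ve T)z\cdot p)$, where
$\chi\in C_c^\infty$ is $1$ near $0$. The difference $\ii[H,A-A_T]$ has order
two, has bounded coefficients, and is supported in $|z|\ge c\ve T$. So
\eqref{eq:stat} and \eqref{eq:sub} give $\omega(\ii[H,A])=O(\ve)$ for every
$\ve$. By Lemma~\ref{lm:dec}, $\omega(\ii[H,A])=\int\sum m_j|v_j^z|^2d\nu$.
\end{proof}

Call a bounded family of self-adjoint operators $\Phi$ \emph{slow} if its
commutators with $(H+\ii)^{-1}$ and with the $\pi_\alpha$ tend to zero in the
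limit under consideration. Then
\begin{equation}\label{eq:slow}
\lim\jap{\Phi\dot y_\alpha}_T=0 .
\end{equation}
Indeed, after adding a constant we may write $\Phi=\Psi^2$ with $\Psi$ slow.
The functional $B\mapsto\lim\jap{\Psi B\Psi}_T$ is stationary, and
Lemma~\ref{lm:dec} applies with $u_\alpha=0$.

\subsection{}
Compactify the configuration space by letting each $y_i-y_j$ and each
$z_i-z_j$ take the value $\infty$. Call the result $\mathbb K$, and denote
its transverse coordinates by $Y$. A \emph{test function} is a smooth
function of these differences which is constant near $\infty$ in each of
them. A \emph{shell} is a finite union of sets of the form
$\{c\le|Y_i-Y_j|\le C\}$ with $c>0$. For a family of operators $B_R$ put
\[
\Sigma(B_R)=\lim_r\lim_T\sum_{r\le R\le T/r}\jap{B_R}_T .
\]
By \eqref{eq:stat}, if the $B_R$ are uniformly bounded from $\ch^1$ to $\ch$,
\begin{equation}\label{eq:sig}
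\Sigma(R\,\ii[H,B_R])=0 .
\end{equation}
Errors of size $O(R^{-1/2})$ do not contribute to $\Sigma$.

Let $\phi\ge0$ be a test function supported in a shell. Then
$\sum_{r\le R\le T/r}\phi(x/R)$ is bounded and has gradient $O(1/r)$. So
$B\mapsto\Sigma(\phi(x/R)B)$ is a stationary functional, dominated by a
multiple of $\omega$. Its measure is additive in $\phi$, and hence is
obtained by integrating $\phi$ against a measure $\PP$ on
$\mathbb K\times\Gamma$ which is finite on shells. In the same way the
functionals $B\mapsto\lim_R\omega(\phi(x/R)B)$, for arbitrary test
functions, define a finite measure $\PP_0$ with marginal $\nu$.

We record three properties.
\begin{itemize}
\item For both measures the velocities are bounded, $v_j^z=0$, and the
members of a cluster have the same position in $\mathbb K$.
\item Under $\PP_0$ each difference is $0$ or $\infty$, because the
$\omega$-masses of the dyadic annuli are summable. Two particles at the same
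position belong to the same cluster, because $\Pi_a$ kills $\chi(x_i-x_j)f(H)$
for $\chi\in C_0$ and $i\not\sim j$.
\item $\PP$ is invariant under the dilation $x\mapsto2x$ of $\mathbb K$.
Indeed, the end terms of the sum defining $\Sigma$ tend to zero, by the same
summability and by \eqref{eq:sub}.
\end{itemize}

\begin{lemma}\label{lm:vir}
Let $w_n$, $n\in\cn$, be $\R^2$-valued test functions. Assume that $w_n=0$
near each set $x_n=x_\alpha$, and that $w_n=w_k$ where $x_n=x_k$. Then
\[
\int\sum_{n,j}m_nu_n\cdot(u_j\cdot\nabla_{Y_j})w_n\;d\PP_0=0 .
\]
The same holds for $\PP$ if the $w_n$ are supported in a shell.
\end{lemma}

\begin{proof}
Take $B_R=\sum_n\re(w_n(x/R)\cdot\pi_n)$. By (V) and Taylor's formula,
$R\,\ii[H,B_R]$ equals
\[
\sum_{n,j}\big((\dot x_j\cdot\nabla_j)w_n\big)\cdot\pi_n
-\sum_{n<k}\big((x_n-x_k)\cdot\nabla_n(w_n-w_k)\big)\cdot\nabla_yV_{nk}
\]
up to $O(1/R)$, the derivatives of $w$ being evaluated at $x/R$. Its limit
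mean is zero by \eqref{eq:stat} and \eqref{eq:sig}. We compute this mean with
Lemma~\ref{lm:dec}. Using a fine partition of unity on $\mathbb K$, we may
treat the derivatives of $w$ as constants, taken at a point where each
cluster is collapsed.

Neutrons of charged clusters contribute nothing. Let $C$ be a neutral
cluster. For $j\notin C$ the matrix $\nabla_jw_n$ does not depend on $n\in C$.
These terms therefore involve only $\sum_C\pi_n=\sum_Cm_nu_n$, which is a
scalar in the fibre, and $\dot x_j$, whose mean is $v_j$. The terms with all
indices in $C$ add up to the commutator of $H_a$ with
$\sum_{n,j\in C}\re(\pi_n\cdot(x_j\cdot\nabla_j)w_n)$. Now
$\sum_{j\in C}\nabla_jw_n$ does not depend on $n\in C$. So this operator is a
sum of three terms: total momentum times centre of mass, total momentum times
internal position, and internal momentum times internal position. By
Lemma~\ref{lm:dec} only the first contributes. Since $v^z_j=0$, we obtain the
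stated integrand.
\end{proof}

\subsection{}
We shall also need the longitudinal motion on the scale $Z=z/\sqrt R$. Let
$G$ be the Graf function on $\cz$ (\S\ref{ss:graf}) and put
\[
Z^\ve=\ve\nabla G(Z/\ve),\qquad W^\ve_{ij}=R\,\ii[H,Z_i^\ve-Z_j^\ve].
\]
Then $|Z^\ve-Z|\le C\ve$. Unlike $Z$, the vector $Z^\ve$ does not see the
fast motion inside small clusters.

\begin{lemma}\label{lm:long}
For each $\ve>0$ the sums
$\sum_{R\le T^{2/3}}\jap{W^\ve_{ij}\jap{Z_i-Z_j}^{-3/2}W_{ij}^\ve}_T$ are
bounded uniformly in $T$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the function of Lemma~\ref{lm:rho}. Put $\ell=\sigma\sqrt R$
and $A=\re(\nabla\varrho(z/\ell)\cdot p)$. Then
\[
\ell^3\,\ii[H,A]=\ell^2\,p\cdot\varrho''(z/\ell)p
-\tfrac14(\Delta^2\varrho)(z/\ell)
-\ell^3\sum\nabla\varrho(z/\ell)\cdot\nabla V_{ij}.
\]
By (V) and Lemma~\ref{lm:rho}, the last two terms are bounded by
$C\sum_{i<j}\one(|z_i-z_j|\ge\ell/2)\,\ell/|z_i-z_j|$. The sum of this function
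over $R$ is bounded. Also $\sum_{R\le T^{2/3}}\ell^3/T\le C$. So
\eqref{eq:stat} bounds $\sum_RR\jap{p\cdot\varrho''(z/\ell)p}_T$.

Take $\sigma$ small compared with $\ve$. On the support of $\kappa_a(z/\ell)$
the function $Z^\ve$ then depends only on $z_a$. Moreover, $Z^\ve-Z$ depends
locally only on those differences $Z_{i'}-Z_{j'}$ which are $O(\ve)$. Hence
\eqref{eq:hess} gives
\[
\jap{Z_i-Z_j}^{-3/2}\,|\zeta\cdot\nabla_Z(Z_i^\ve-Z_j^\ve)|^2
\le C_\ve\,\zeta\cdot\varrho''(z/\ell)\zeta\qquad(\zeta\in\cz).
\]
This controls the first order part of $W^\ve_{ij}$. Its zero order part is
bounded and supported where some $|Z_{i'}-Z_{j'}|$ is comparable to $\ve$, so
it is summable over $R$ too.
\end{proof}

\section{Absence of trapping between charged clusters}\label{s:trap}

This section is devoted to the following fact.

\begin{proposition}\label{pr:key}
Let $\alpha,\beta$ be protons and $n$ a neutron. Then $u_n=0$ $\PP$-almost
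everywhere on the set where $0<|Y_\alpha-Y_\beta|<\infty$,
$|Y_n-Y_\alpha|<\infty$, and $Y_n\ne Y_\gamma$ for all protons $\gamma$.
\end{proposition}

\subsection{Removal of distant particles}
We measure positions from $y_\alpha$ and $z_n$, so that $Y_j=(y_j-y_\alpha)/R$
and $Z_j=(z_j-z_n)/\sqrt R$, and similarly for $Z_j^\ve$. Fix a real
$\eta=\eta(Y_\beta)$ in $C_c^\infty(\R^2\setminus0)$. All sums below contain
the factor $\eta$. By \eqref{eq:conf} we may therefore restrict them to
$R\le T^{2/3}$, and we do so. Note that $\sum_R\eta^2$ is bounded.

Put $d_j=\jap{Y_j}+\jap{Z_j^1}$, where $Z^1$ is $Z^\ve$ for $\ve=1$. For a set
$S$ of particles containing $n$, and $\chi$ as in Section~\ref{s:vel}, let
\[
\Upsilon=\prod_{j\in S}\chi(d_j/L)\prod_{j\notin S}\big(1-\chi(d_j/L^2)\big),
\qquad \Sigma_S(F)=\lim_{L}\Sigma(\eta\Upsilon F\Upsilon\eta).
\]
As $L\to\infty$, $\Upsilon$ tends pointwise on $[1,\infty]^N$ to the
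characteristic function of the event that $d_j$ is finite exactly for
$j\in S$. So $\Sigma_S$ is the restriction of $\Sigma(\eta\cdot\eta)$ to that
event, and $Y_j,Z_j$ are finite under $\Sigma_S$ for $j\in S$.

Let $H_S$ be $H$ without the interactions between $S$ and its complement. Let
$F$ be a bounded self-adjoint family which commutes with $\eta$, and suppose
that $[H_S,F]$ and the $[\pi_\gamma,F]$ are $O(R^{-1/2})$ from $\ch^1$ to
$\ch$. Then
\begin{equation}\label{eq:sigS}
\Sigma_S(R\,\ii[H_S,F])=0 .
\end{equation}
To see this, apply \eqref{eq:sig} to $\eta\Upsilon F\Upsilon\eta$. By (V),
$R(H-H_S)\Upsilon=O(L^{-2})$. By Lemma~\ref{lm:long}, the terms containing
$R[H,\Upsilon]$ are $O(L^{-1/4})$. The terms containing $R[H,\eta]$ are sums
of slow families times $\dot y_\alpha$ or $\dot y_\beta$, so they vanish by
\eqref{eq:slow}. For the same reason $\Sigma_S(F\dot y_\gamma)=0$ for every
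proton. All the families $F$ used below satisfy these hypotheses.

\subsection{Two measures on paths}
Until \S\ref{ss:back} we consider only particles of $S$, and $A$ denotes a
nonempty set of neutrons of $S$. We say that $A$ is \emph{isolated} if
$(Y_i,Z_i)\ne(Y_j,Z_j)$ for all $i\in A$ and $j\in S\setminus A$. We say that
it is \emph{$Y$-isolated} if $Y_i\ne Y_j$ for all such $i,j$. Let
$U_A=\sum_A\pi_k/\sum_Am_k$. Let $Z_A$ be the difference of the centres of
mass of $A$ and $S$ in the variable $Z$, and put $P_A=R\,\ii[H,Z_A]$.

With $f,g$ smooth and compactly supported, consider two collections of
observables.
\begin{itemize}
\item[I.] All $g(Y,Z^\ve)$ with $1/\ve\in\mathbb N$, and the products
$g(Y,Z^\ve)f(U_A)$ where $A$ is isolated on the support of $g(Y,Z^\ve)$.
\item[II.] All $g(Y)$, and the products $g(Y)f(U_A)$ and $g(Y)f(P_A)$ where
$A$ is $Y$-isolated on the support of $g$.
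\end{itemize}
Within each collection the commutators are $O(1/R)$. So $\Sigma_S$ gives each
a joint distribution, $\mu_{\rm I}$ or $\mu_{\rm II}$. These finite measures
agree on functions of $Y$ and of the $U_A$ of the $Y$-isolated sets. A priori
$P_A$ may take the value $\infty$.

We use the superposition principle \cite[Theorem 7.1]{AT} in the following
form. Let $\mu$ be a finite Borel measure on $\R^{\mathbb N}$, and let $b$ be a
Borel vector field with components in $L^1(\mu)$. Suppose that
$\int b\cdot\nabla F\,d\mu=0$ for all smooth $F$ which depend on finitely many
coordinates and are bounded together with their derivatives. Then there is a
measure on paths $[0,1]\to\R^{\mathbb N}$, with marginal $\mu$ at every time,
such that almost every path has absolutely continuous coordinates and velocity
$b$.

\begin{lemma}\label{lm:paths}
There are two measures on paths indexed by $[0,1]$, with marginals
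$\mu_{\rm I}$ and $\mu_{\rm II}$ respectively at every time, for which the
following hold almost surely.
\begin{enumerate}
\item $Y$ is Lipschitz with a fixed constant, and is constant for protons.
\item In case {\rm I}, $Z$ is continuous. On any time interval where $A$ is
isolated, the $Y$ centre of mass of $A$ moves with the constant velocity $U_A$.
\item In case {\rm II} the same is true on any interval where $A$ is
$Y$-isolated, and $P_A$ is constant and finite there.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F,F'$ in the real algebra generated by one collection, define $\delta F$
by
\[
\int F'\,\delta F\,d\mu=\re\Sigma_S(F'R\,\ii[H_S,F]).
\]
By (V), the commutators of $H_S$ with the factors $f(U_A)$ and $f(P_A)$ are
$O(R^{-3/2})$ on the support of $g$. So $R\,\ii[H_S,F]$ is, up to negligible
errors, a symmetrized combination of the $\dot y_j$ and $W^\ve_{jn}$, with
coefficients of the same type as $F$. Reordering such a product changes it by
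an imaginary term or a negligible one. Lemma~\ref{lm:long} and the
Cauchy--Schwarz inequality show that $\delta F\in L^2(\mu)$. Furthermore
$\delta$ is a derivation, $\delta(gf)=f\,\delta g$, and $\int\delta F\,d\mu=0$
by \eqref{eq:sigS}. We have $\delta Y_\gamma=0$ for protons. Where $A$ is
isolated ($Y$-isolated in case II), $\delta$ maps its centre of mass to $U_A$.

Apply the superposition principle with a countable dense family of these
observables as coordinates. Include also the $Y_j$ and, in case I, the
functions $\int_0^{Z_j^\ve}\jap s^{-3/4}ds$, whose images under $\delta$ are in
$L^2(\mu)$. The paths stay in the support of $\mu$, so $Z^\ve(t)$ converges
uniformly to a continuous $Z(t)$. The relation $\delta(gf)=f\delta g$ shows
that $U_A$ and $P_A$ are constant on the stated intervals.

Particles at the same position have the same velocity at almost every time.
So if $A$ is the set of particles at the position $Y_k$, then
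\begin{equation}\label{eq:speed}
\dot Y_k=U_A\ \text{ if $A$ contains no proton},\qquad \dot Y_k=0\ \text{ otherwise}.
\end{equation}
Here $U_A$ is bounded. Indeed $H\ge cU_A^2-C$, the energy of $\psi$ is bounded,
and $g(Y)f(U_A)\Upsilon$ asymptotically commutes with $H$. This proves (1).

It remains to see that $P_A$ is finite. Let $g(Y)\ge0$ be supported where $A$
is $Y$-isolated, and take $F=g\re(\tanh(P_A)\arctan Z_A)$. The operators $Z_A$
and $P_A$ are a canonical pair up to a constant factor (both vanish if $A=S$),
so
\[
R\,\ii[H_S,F]=g\,\jap{Z_A}^{-1}|P_A|\jap{Z_A}^{-1}+O(1)
\]
as forms on $\ch^1$. By \eqref{eq:sigS} the first term has finite mean. Since
$Z_A$ is finite under $\Sigma_S$, it follows that
$\Sigma_S(g\one(|P_A|>\Lambda))\to0$ as $\Lambda\to\infty$.
\end{proof}

\subsection{Neutrons are not deflected by protons}
By Lemma~\ref{lm:bv}, on both kinds of paths the velocities $\dot Y_k$ have
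bounded variation. In particular they have one-sided limits everywhere.

\begin{lemma}\label{lm:miss}
Almost every path of type {\rm I} has the following property. If
$(Y_k,Z_k)=(Y_\gamma,Z_\gamma)$ at a time $t_0\in(0,1)$, for a neutron $k$ and
a proton $\gamma$, then $\dot Y_k(t_0\pm0)=0$.
\end{lemma}

\begin{proof}
We restrict both measures to the event that distinct proton positions are at
least $d>0$ apart. It is enough to treat each $d$, and on this event the
variation of $\dot Y_k$ is bounded by a constant. For a condition $E$ put
\[
N_\ve(E)=\frac1\ve\int_0^1|\dot Y_k|^2\,\one(|Y_k-Y_\gamma|<\ve)\,\one_E\,dt .
\]

\emph{Step 1: slow passages.} Let $y$ be a component of $Y_k-Y_\gamma$, and let
$c_\tau$ be the projection of $\R$ onto $[-\tau,\tau]$. Integration by parts
gives
\[
\frac1\ve\int_0^1\dot y\,c_\tau(\dot y)\one(|y|<\ve)\,dt
=\int_0^1c_\tau(\dot y)\,d\big(c_1(y/\ve)\big)
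\le2\tau+\operatorname{Var}c_\tau(\dot y).
\]
By the coarea formula the right side tends to zero with $\tau$. So
$\sup_\ve N_\ve(|\dot Y_k|\le\tau)\to0$ as $\tau\to0$ on each path. Taking
$\tau$ equal to the maximal speed, we also see that $N_\ve$ is bounded by a
constant, uniformly in $\ve$ and in the path.

\emph{Step 2: momenta are finite at the passages.} On paths of type II let
$P^*$ be the minimum of $|P_A|$ over the $Y$-isolated sets $A\ni k$. Suppose
that $Y_k(t_0)=Y_\gamma$ and $\dot Y_k(t_0+0)\ne0$. Let $A$ be the set of
particles with the same position and the same right velocity as $k$ at time
$t_0$. It contains no proton, and it is $Y$-isolated on some interval
$(t_0,t_0+s)$. By Lemma~\ref{lm:paths}(3), $P^*$ is bounded on this interval.
The same applies to the left of $t_0$.

Fix $\tau>0$. Each one-sided punctured neighbourhood of each time can thus be
shrunk so that on it either $Y_k$ stays away from $Y_\gamma$, or
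$|\dot Y_k|\le\tau$, or $P^*$ is bounded. By compactness of $[0,1]$ and Step 1,
$\limsup_{\ve\to0}N_\ve(P^*\ge\Lambda)$ decreases to zero as $\Lambda\to\infty$,
on almost every path. Write $\mathbb E_{\rm I},\mathbb E_{\rm II}$ for the
integrals over paths. Since $N_\ve$ is bounded,
\begin{equation}\label{eq:tight}
\lim_{\Lambda\to\infty}\limsup_{\ve\to0}\mathbb E_{\rm II}N_\ve(P^*\ge\Lambda)=0 .
\end{equation}

\emph{Step 3: the uncertainty principle.} If $k\in A$, then
$\ii[P_A,Z_k-Z_\gamma]=1/\sum_Am_j$. Hence
\[
\|\one(|Z_k-Z_\gamma|\le2\zeta)\,\one(|P_A|\le2\Lambda)\|\le C\sqrt{\zeta\Lambda}.
\]
The $P_A$ commute with one another. For any family of sets $A\ni k$ and any
vector $\varphi$ we therefore have
\[
\|\one(|Z_k-Z_\gamma|\le2\zeta)\varphi\|\le C\sqrt{\zeta\Lambda}\,\|\varphi\|
+\Big\|\prod_A\big(1-\chi(|P_A|/\Lambda)\big)\varphi\Big\|.
\]
Apply this to $\varphi=F'\Upsilon\eta\psi_t$, where $F'$ is built from $Y$ and the
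$U_A$ of $Y$-isolated sets, and is supported where all the sets of the family
are $Y$-isolated. Square, average and sum over $R$. This gives an inequality
between measures, which extends to Borel functions. Splitting the space of $Y$
according to which sets are $Y$-isolated, we find
\[
\int F\,\one(|Z_k-Z_\gamma|<\zeta)\,d\mu_{\rm I}
\le C\zeta\Lambda\int F\,d\mu_{\rm II}+2\int F\,\one(P^*\ge\Lambda)\,d\mu_{\rm II}
\]
for every Borel function $F\ge0$ of $Y$ and these $U_A$. By \eqref{eq:speed},
$\ve^{-1}|\dot Y_k|^2\one(|Y_k-Y_\gamma|<\ve)$ is such a function, and it is the
same for both types. So
\[
\mathbb E_{\rm I}N_\ve(|Z_k-Z_\gamma|<\zeta)\le C\zeta\Lambda
+2\,\mathbb E_{\rm II}N_\ve(P^*\ge\Lambda).
\]
Let $\ve\to0$, then $\zeta\to0$, then $\Lambda\to\infty$. By \eqref{eq:tight}
and Fatou's lemma,
$\inf_\zeta\liminf_\ve N_\ve(|Z_k-Z_\gamma|<\zeta)=0$ on almost every path of
type I. But $Z$ is continuous, so a time $t_0$ as in the statement makes this
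quantity at least $|\dot Y_k(t_0\pm0)|$.
\end{proof}

\begin{lemma}\label{lm:rest}
Almost every path of type {\rm I} has $Y$ constant.
\end{lemma}

\begin{proof}
Let $I(t)=\sum_km_k\jap{Y_k(t)}$. As a measure on $(0,1)$,
\[
I''=\sum_km_k\dot Y_k\cdot\nabla^2\jap{Y_k}\dot Y_k\,dt
+\sum_km_k\nabla\jap{Y_k}\cdot d\dot Y_k .
\]
We claim that the second sum is zero. Split $(0,1)$ into finitely many Borel
sets, on each of which the partition of $S$ into classes with equal $(Y,Z)$ is
fixed. Consider one of these sets.

A class $A$ without protons is isolated near each time of the set. So
$\sum_Am_k\,d\dot Y_k$ vanishes there, and $Y_k$ is the same for all $k\in A$.
If instead $k$ lies in the class of a proton, then both one-sided limits of
$\dot Y_k$ vanish on the set, by Lemma~\ref{lm:miss}. The derivative of a
function of bounded variation has no mass on such a set, by the coarea formula.
This proves the claim.

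Thus $I$ is convex. The variables $I(0),I(\frac12),I(1)$ have the same law and
bounded differences. Hence the nonnegative quantity $I(0)+I(1)-2I(\frac12)$ has
integral zero. So $I''=0$, and every $\dot Y_k$ vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{pr:key}}\label{ss:back}
We return to the whole system. Let $A$ be a set of neutrons. Consider the event
that $A$ is exactly the set of particles at a certain finite transverse position.
On this event $A$ splits into classes of particles at finite distance from one
another in the variable $Z$. By Lemma~\ref{lm:rest} and \eqref{eq:speed},
applied to each $n\in A$ and each $S$, the total transverse momentum of every
class is zero almost everywhere for $\Sigma(\eta\cdot\eta)$. Hence
$\sum_Am_ku_k=0$ $\PP$-almost everywhere on the part of this event where
$\eta\neq0$.

Let $Y_A$ be the centre of mass of $A$, and let $Y^A=(Y_k-Y_A)_{k\in A}$. Let
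$g\ge0$ be a test function containing the factor $\eta^2$, supported where $Y_A$
is finite and no member of $A$ has the transverse position of a nonmember. Apply
Lemma~\ref{lm:vir} with
\[
w_k=g\,\chi(|Y^A|/\ve)\,(Y_k-Y_A)\quad(k\in A),\qquad w_k=0\quad(k\notin A).
\]
The terms where $g$ is differentiated are $O(\ve)$. The terms where $\chi$ is
differentiated are bounded and supported in $0<|Y^A|\le2\ve$. Letting $\ve\to0$
we get $\int g\one(Y^A=0)\sum_Am_k|u_k|^2\,d\PP=0$. Since $A$, $g$ and $\eta$
are arbitrary, the proposition follows.\qed

\section{States of zero velocity}\label{s:end}

We finish the proof of Theorem~\ref{th:zero} by showing that $u_n=0$
$\nu$-almost everywhere, for every neutron $n$.

\subsection{}
We first claim that $u_n=0$ $\PP$-almost everywhere on the set
\begin{equation}\label{eq:set}
0<|Y_n-Y_\alpha|<\infty,\qquad Y_n\ne Y_\gamma\ \text{ for all }\gamma .
\end{equation}
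Put the origin at $Y_\alpha$. Let $\theta(Y)=\chi(|Y|/2)-\chi(|Y|)$, with $\chi$
decreasing, and let $h=\prod_\beta h_1(|Y_\beta|)$. Here $h_1\ge0$ is smooth,
equals $1$ near $0$ and near $\infty$, and vanishes on $[\frac1{10},10]$. Apply
Lemma~\ref{lm:vir} to $w_n=h\,\theta(Y_n)Y_n$. Since $u_\beta=0$, we get
\[
\sum_nm_n\int h\,\theta(Y_n)|u_n|^2\,d\PP
=\sum_nm_n\int h\,\big(\Theta_n(Y)-\Theta_n(Y/2)\big)\,d\PP,
\]
where $\Theta_n(Y)=(u_n\cdot Y_n)\,u_n\cdot\nabla_{Y_n}\chi(|Y_n|)$. By the
dilation invariance of $\PP$, the integral on the right equals
$\int(h(Y)-h(2Y))\Theta_n(Y)\,d\PP$. On the support of this integrand some
$|Y_\beta|$ is finite and nonzero, and $Y_n$ is not the position of a proton. So
it vanishes by Proposition~\ref{pr:key}.

Therefore $u_n=0$ almost everywhere on the set where $\theta(Y_n)>0$ and all the
$Y_\beta$ are $0$ or $\infty$. By dilation invariance the condition on $\theta$
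may be replaced by $0<|Y_n|<\infty$. The rest of \eqref{eq:set} is covered by
Proposition~\ref{pr:key}.

\subsection{}
We now pass to $\PP_0$, under which each $Y_n-Y_\alpha$ is $0$ or $\infty$.

Consider first the event that all of them are $\infty$. Choose a test function
$\phi\ge0$, supported in a shell and in the union over $\alpha$ of the sets
\eqref{eq:set}, such that $\phi\ge1$ where
$1\le\min_\alpha|Y_n-Y_\alpha|\le2$. Then $\sum_{r\le R\le T/r}\phi(x/R)\ge1$
wherever the transverse distance from $n$ to the nearest proton lies between
$r$ and $T/r$. Larger distances are negligible by \eqref{eq:sub}. Hence the
functional $\Sigma(\phi\,\cdot)$ dominates the part of $\omega$ which
corresponds to our event. So $u_n=0$ on it.

Next consider the event that $n$ lies in a given neutral cluster $C$ and that
$Y_n=Y_\alpha$. Choose a test function $g$ equal to $1$ near the points where
$C$ is collapsed, $Y_C=Y_\alpha$, and all other particles are infinitely far
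from $C$ in $\R^3$. Let $g$ be supported in a small neighbourhood of these
points. Put $w_k=g\,(Y_C-Y_\alpha)$ for $k\in C$, and $w_k=0$ otherwise. All
differences are $0$ or $\infty$ under $\PP_0$, so the derivatives of $g$ do not
contribute in Lemma~\ref{lm:vir}. The lemma gives $\int g|u_n|^2d\PP_0=0$.
Finally, $u_n=0$ by definition if $n$ lies in a charged cluster.

\subsection{}
Together with Lemma~\ref{lm:vz}, this shows that every $\nu_a$ is concentrated
at $v=0$. By Lemma~\ref{lm:dec}, the measure $f\mapsto\omega(f(H))$ is then
carried by the set of eigenvalues of the operators $h_a$, which is countable.
But $\omega(f(H))=\jap{\psi,f(H)\psi}$, and the spectral measure of $\psi$ has no
atoms. Hence $\psi=0$, and Theorem~\ref{th:zero} is proved.\qed

\appendix
\section{Convex functions}

\subsection{}\label{ss:graf}
Consider a Euclidean space with a finite family of subspaces closed under
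intersection. In our case this is $X$ with the $X_a$, or $\cz$ with the
corresponding subspaces $\cz_a$. A function is \emph{adapted} if, for some
$\ve>0$ and all $a$, it depends only on $\xi_a$ in the region $|\xi^a|\le\ve$.
Adapted functions of class $C_c^\infty(\mathcal O)$ are dense in
$C_0(\mathcal O)$ for every open set $\mathcal O$.

We use the following facts from \cite{Gr,De} and \cite[\S5.2]{DG}. The
\emph{Graf function} $G$ is a mollification of
$\max_a(\frac12|\xi_a|^2+c_a)$, for suitable constants $c_a>0$. It is adapted
and convex. The function $G-\frac12|\xi|^2$ is bounded with all its derivatives,
and locally it depends only on those components $\xi^a$ which are bounded by a
fixed constant. There is a partition of unity $\{k_a\}$, with $\xi^a$ bounded on
the support of $k_a$, such that $\zeta\cdot G''\zeta\ge\sum_ak_a|\zeta_a|^2$.

The function $r=(2G+1)^{1/2}$ satisfies $r''\ge r^{-3}G''$. The functions
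$\nabla r$, $r-\xi\cdot\nabla r$ and $\xi\cdot r''\xi$ are bounded with all
their derivatives. It follows that if $\phi\in C_c^\infty$ is adapted, then
$\pm\phi''\le Cr''(\cdot/\sigma)$ for small $\sigma$.

\subsection{}
The next function was used in Lemma~\ref{lm:long}. We write $z_{ij}=z_i-z_j$.

\begin{lemma}\label{lm:rho}
There is a smooth convex function $\varrho$ on $\cz$, with bounded gradient, and
with the following properties. Where $|z_{ij}|\le\frac12$, the $i$ and $j$
components of $\nabla\varrho$ are equal. One has
$|\Delta^2\varrho|\le C\sum_{i<j}\one(|z_{ij}|\ge\frac12)/|z_{ij}|$. Finally,
\begin{equation}\label{eq:hess}
\zeta\cdot\varrho''(z)\zeta\ge c\sum_a\kappa_a(z)\sum_{i<j}
\jap{z_{ij}}^{-3/2}\,|(\zeta_a)_{ij}|^2,
\end{equation}
where $\{\kappa_a\}$ is a partition of unity and $z^a$ is bounded on the support
of $\kappa_a$.
\end{lemma}

\begin{proof}
Let $\varphi$ be even with $\varphi''(s)=\jap s^{-3/2}$. Put
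$f(z)=\sum_{i<j}m_im_j(|z_{ij}|+\varphi(z_{ij}))$. This function is convex and
Lipschitz, and Jensen's inequality gives $f(z)\ge f(z_a)+c|z^a|$. Let $|a|$ be
the number of clusters, and define
\[
\varrho_0(z)=\max_a\big(f(z_a)+M^{N-|a|}\big).
\]
Suppose that the maximum is attained at $a$. Comparison with the finest
partition gives $|z^a|\le CM^{N-|a|}$. Suppose in addition that $|z_{ij}|\le1$
and $i\not\sim j$. Merging the clusters of $i$ and $j$ changes $f(z_a)$ by at
most $C'M^{N-|a|}$, while it multiplies the added constant by $M$. For large $M$
this is a contradiction. So where $|z_{ij}|\le1$, only partitions with $i\sim j$
attain the maximum.

If every $|z_{ij}|$ is either less than $1$ or larger than a suitable constant,
the maximizing partition is therefore determined and locally constant. There
$\varrho_0$ is a linear function plus the terms $m_im_j\varphi((z_a)_{ij})$ with
$i\not\sim j$. Let $\varrho$ be a mollification of $\varrho_0$ at a small scale.
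Partition $\cz$ into sets on which a given $a$ attains the maximum, and let the
$\kappa_a$ be the mollified characteristic functions of these sets. The first two
properties follow from what was just said. The third holds because the Hessian
measure of a maximum of convex functions dominates, almost everywhere, the
Hessian of the maximizing function.
\end{proof}

\subsection{}
The last lemma concerns individual paths.

\begin{lemma}\label{lm:bv}
Let finitely many particles move in $\R^2$, for times in $[0,1]$, with speeds at
most $v_0$. Suppose that the protons are at rest, and that their distinct
positions are at least $d$ apart. Suppose also that the centre of mass of any
set of neutrons moves uniformly on each interval where this set meets no other
particle. Then each velocity has total variation at most $C(v_0,d)$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into intervals of length comparable to $\min(1,d/(Nv_0))$, short
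enough that on each of them the particles fall into groups which do not meet and
which contain at most one proton position. Fix an interval and a group, and put
that position, if there is one, at the origin. For a neutron $n$ of the group and
a small vector $\theta$, let
\[
g_\pm=\sum_{k<k'}m_km_{k'}|Y_k-Y_{k'}|+M\sum_km_k|Y_k|\pm\theta\cdot Y_n .
\]
The sums run over the neutrons of the group, and the middle sum is omitted if
there is no proton.

At every configuration, the convex function $g_\pm$ has a subgradient $(s_k)$
such that $s_k=0$ for neutrons located at the proton, and $s_k/m_k$ is constant
on each other class of coinciding neutrons. Indeed, the nonvanishing distances
contribute vectors with $s_k/m_k$ constant on classes. Each vanishing distance
leaves a ball of possible subgradients. These balls suffice to spread
$\pm\theta$ over the class of $n$ in proportion to the masses and, if $M$ is
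large, to cancel everything at the origin.

For such a subgradient at time $t_0$, the function $\sum s_k\cdot Y_k(t)$ is
affine near $t_0$. So the continuous function $g_\pm(Y(t))$ has a local
supporting line at every point, and it is therefore convex. It is also
Lipschitz, so the variation of its derivative is bounded by a constant. Finally,
$2\theta\cdot Y_n=g_+-g_-$.
\end{proof}

\end{document}
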